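\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\dens}{dens}
\DeclareMathOperator{\clconv}{\overline{conv}}
\newcommand{\Id}{\mathrm{Id}}

\title[Daugavet-points and the Daugavet equation in renormings]{Daugavet-points and the Daugavet equation in renormings of Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
A Banach space has the Daugavet property if $\|\Id+T\|=1+\|T\|$ for all rank-one operators $T$. This property has strong isomorphic consequences. We prove that, apart from infinite dimensionality, none of them survives an arbitrarily small relative error: every infinite-dimensional Banach space has, for every $\varepsilon>0$, an equivalent norm in which $\|\Id+T\|\ge 1+(1-\varepsilon)\|T\|$ for all rank-one $T$. On a separable space, for instance on $\ell_2$, the norm can be chosen so that this holds for all compact $T$, the Daugavet-points form a $(1-\varepsilon)$-norming set, and the $\Delta$-points are $\varepsilon$-dense in the unit sphere. The distortion needed for the rank-one inequality is of order exactly $1/\varepsilon$ for $\ell_2$, and it is at least a power of $1/\varepsilon$ for every space of non-trivial type. It stays bounded as $\varepsilon\to0$ for $c_0$, $\ell_1$, Lipschitz-free spaces, and spaces of Lipschitz functions.
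\end{abstract}

\maketitle

\section{Introduction}
Let $X$ be a Banach space. For $x\in S_X$ and $\varepsilon>0$ put
\[\Delta_\varepsilon(x)=\big\{y\in B_X\colon \|x-y\|\ge 2-\varepsilon\big\}.\]
Following \cite{AHLP}, the element $x$ is called
\begin{enumerate}
\item a \emph{Daugavet-point} if $\clconv\Delta_\varepsilon(x)$ is the whole ball $B_X$ for all $\varepsilon>0$,
\item a \emph{$\Delta$-point} if $\clconv\Delta_\varepsilon(x)$ contains $x$ for all $\varepsilon>0$.
\end{enumerate}
All unit vectors are Daugavet-points precisely when $X$ has the \emph{Daugavet property}, that is, when every rank-one operator $T$ on $X$ satisfies the Daugavet equation $\|\Id+T\|=1+\|T\|$. Such a space contains $\ell_1$, fails the Radon--Nikod\'ym property, and does not embed into a space with an unconditional basis (see \cite{KSSW}). Hamad has recently characterized the separable spaces that have an equivalent norm with the Daugavet property \cite[Theorem~1.1]{Ham}.

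One may ask how much of this rigidity remains when the property is weakened. One way to weaken it is to require fewer Daugavet-points. Veeorg \cite{Vee2} showed that a slice containing a $\Delta$-point has Kuratowski measure of non-compactness $2$, and that an infinite-dimensional space of Lipschitz functions always has a $\Delta$-point but need not have a Daugavet-point. The problem of finding isomorphic obstructions to such points was posed in \cite[Question~7.7]{MPRZ}. There is a space with the Radon--Nikod\'ym property and a Daugavet-point \cite{Vee1}. Every infinite-dimensional space can be renormed to have a $\Delta$-point \cite[Theorem~4.1]{AALMPPV}, and every space with a complemented unconditional basic sequence can be renormed to have a Daugavet-point \cite[Theorem~1.3]{HLPV}. These results concern the existence of one point, not the size of the set of such points.

Another way is to allow an error in the equation. For $c\in(0,1]$ we say that $X$ has the \emph{$c$-Daugavet property} if
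\begin{equation}\label{eq_c}
\|\Id+T\|\ge 1+c\|T\|
\end{equation}
for every rank-one operator $T$ on $X$ (cf.\ \cite{SB}). Lower estimates for $\|\Id+T\|$ in terms of $\|T\|$ go back to the work of Benyamini and Lin on $L_p$ \cite{BL}. If the constant is attached to the other summand, then nothing is lost: a separable space in which $\|\Id+T\|\ge c+\|T\|$ for some $c>0$ and all rank-one $T$ can be renormed to have the Daugavet property \cite[Corollary~1.3]{Ham}. The aim of this paper is to show that \eqref{eq_c} behaves in the opposite way. For no $c<1$ does it exclude any infinite-dimensional space up to isomorphism.

In Section 2, we give a geometric criterion for the $c$-Daugavet property and collect the other tools.

In Section 3, we prove that every separable infinite-dimensional Banach space has, for every $\varepsilon\in(0,1)$, an equivalent norm with the following three properties (Theorem~\ref{thm_sep}). Inequality \eqref{eq_c} holds with $c=1-\varepsilon$ for all compact operators. The closed convex hull of the Daugavet-points contains the ball of radius $1-\varepsilon$. Every unit vector is within distance $\varepsilon$ of a $\Delta$-point. The statement about Daugavet-points extends to all spaces with an infinite-dimensional separable quotient. As in \cite[Section~4]{Ham}, the ball is built by enlarging a finite set of vectors and a finite set of functionals side by side. As in \cite{Vee1} and \cite{HLPV}, a Daugavet-point is obtained by placing it at distance $2$ from a set that generates the ball. The main additional idea is to shrink vectors and functionals by a fixed factor before perturbing them. This keeps the construction bounded without any assumption on the space.

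Section 4 treats spaces of arbitrary density by a different method. We prove that every infinite-dimensional Banach space can be renormed to have the $(1-\varepsilon)$-Daugavet property (Theorem~\ref{thm_all}). In that norm, all projections onto hyperplanes have norm at least $2-\varepsilon$.

In Section 5, we estimate the Banach--Mazur distance $D_X(\varepsilon)$ from $X$ to the class of spaces with the $(1-\varepsilon)$-Daugavet property. We show that
\[\frac1{8\varepsilon}\le D_{\ell_2}(\varepsilon)\le\frac{112}{\varepsilon},\qquad D_{c_0}(\varepsilon)\le 9,\qquad D_{\ell_1}(\varepsilon)\le9\]
for all $\varepsilon\in(0,1)$. More generally, $D_X(\varepsilon)$ grows at least like a power of $1/\varepsilon$ if $X$ has non-trivial type. It is bounded if $X$ is a Lipschitz-free space or a space of Lipschitz functions over an infinite metric space.

All Banach spaces are real. We write $B_X$, $S_X$, and $X^*$ for the closed unit ball, the unit sphere, and the dual of $X$, and $d(X,Y)$ for the Banach--Mazur distance. For a pointed metric space $M$, the Lipschitz-free space over $M$ is denoted by $\mathcal F(M)$. Its dual is the space $\Lip_0(M)$ of Lipschitz functions that vanish at the base point.

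\section{Definitions and preliminary results}
For $f\in X^*$ and $x\in X$, let $f\otimes x$ be the operator $y\mapsto f(y)x$. We use the Bishop--Phelps--Bollob\'as theorem \cite{Bol} in the following form. For every $t>0$ there is $\eta>0$, independent of $X$, such that whenever $y\in B_X$ and $g\in B_{X^*}$ satisfy $g(y)\ge1-\eta$, there are $y_0\in S_X$ and $g_0\in S_{X^*}$ with $g_0(y_0)=1$, $\|y-y_0\|<t$, and $\|g-g_0\|<t$. The first lemma is a quantitative form of the usual description of the Daugavet property by slices.

\begin{lem}[cf.\ {\cite[Section~2]{KSSW}}]\label{lem_geom}
Let $\varepsilon\in(0,1)$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item There is $\eta_0\in(0,1)$, depending only on $\varepsilon$, with the following property. If for all $x\in S_X$ and $f\in S_{X^*}$ there are $y\in B_X$ and $g\in B_{X^*}$ such that
\[\min\{f(y),g(x),g(y)\}\ge1-\eta_0,\]
then $X$ has the $(1-\varepsilon)$-Daugavet property.
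\item Assume that $\varepsilon<1/2$ and that $X$ has the $(1-\varepsilon)$-Daugavet property. Then for all $x\in X$, $f\in X^*$, and $s\in\{-1,1\}$ there are $y\in B_X$ and $g\in B_{X^*}$ such that
\[f(y)\ge(1-2\varepsilon)\|f\|,\qquad g(x)\ge(1-2\varepsilon)\|x\|,\qquad sg(y)\ge1-2\varepsilon.\]
\end{enumerate}
\end{lem}

\begin{proof}
(a) Take $\eta_0\le\varepsilon/4$ from the Bishop--Phelps--Bollob\'as theorem with $t=\varepsilon/4$. Write a rank-one operator as $T=\|T\|f\otimes x$ with $x\in S_X$ and $f\in S_{X^*}$. We obtain $y_0\in S_X$ and $g_0\in S_{X^*}$ with $g_0(y_0)=1$ and $f(y_0),g_0(x)\ge1-\varepsilon/2$. Hence
\[\|\Id+T\|\ge g_0(y_0+Ty_0)\ge1+(1-\varepsilon/2)^2\|T\|\ge1+(1-\varepsilon)\|T\|.\]

(b) We may assume that $\|x\|=\|f\|=1$. Since $\|\Id+f\otimes x\|\ge2-\varepsilon$, there are $y\in B_X$ and $g\in B_{X^*}$ with $g(y)+f(y)g(x)>2-2\varepsilon$. Both summands exceed $1-2\varepsilon>0$. After replacing $(y,g)$ by $(-y,-g)$ if necessary, we get the claim for $s=1$. For $s=-1$, apply this case to $-x$ and change the sign of $g$.
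\end{proof}

The next criterion will be used in Sections 4 and 5.

\begin{prop}\label{prop_crit}
For every $\varepsilon\in(0,1)$ there is $\eta\in(0,1/9)$ with the following property. Let $Z$ be a Banach space and let $V\subseteq B_{Z^*}$ satisfy $\|z\|=\sup_{v\in V}|v(z)|$ for all $z\in Z$. Assume that for every $v\in V$ there are $N\ge1/\eta$ and $v_1,\ldots,v_N\in V$ such that
\begin{enumerate}
\item $\big\|v-\frac1N\sum_{j=1}^Nv_j\big\|\le\eta$;
\item for every $y\in B_Z$ there are $y_1,\ldots,y_N\in(1+\eta)B_Z$ such that $v_j(y_j)\ge1-\eta$ for all $j$, and each $w\in V$ satisfies $|w(y_j-y)|>\eta$ for at most one $j$.
\end{enumerate}
Then $Z$ has the $(1-\varepsilon)$-Daugavet property. If $Z=X^*$ and $V\subseteq X$, then $X$ has it as well.
\end{prop}

\begin{proof}
Let $\eta=\eta_0/9$, where $\eta_0$ is given by Lemma~\ref{lem_geom}(a). Fix $x\in S_Z$ and $f\in S_{Z^*}$. We will find $y'\in B_Z$ and $g\in V\cup(-V)$ such that
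\begin{equation}\label{eq_crit}
\min\{f(y'),g(x),g(y')\}\ge1-9\eta.
\end{equation}
If $(y',g)$ works for $(-x,-f)$, then $(-y',-g)$ works for $(x,f)$. Thus we may assume that $v(x)>1-\eta$ for some $v\in V$. By (1), the non-negative numbers $1-v_j(x)$ have average at most $2\eta$. Therefore the set $H=\{j\colon v_j(x)\ge1-4\eta\}$ has at least $N/2$ elements.

Choose $y\in B_Z$ with $f(y)>1-\eta$ and take $y_1,\ldots,y_N$ from (2). Since $\|y_j-y\|\le3$, testing against the elements of $V$ gives
\[\Big\|\frac1{|H|}\sum_{j\in H}(y_j-y)\Big\|\le\eta+\frac3{|H|}\le7\eta.\]
Hence $f(y_j)\ge1-8\eta$ for some $j\in H$, and \eqref{eq_crit} holds with $y'=y_j/(1+\eta)$ and $g=v_j$.

Lemma~\ref{lem_geom}(a) now applies to $Z$. If $Z=X^*$ and $V\subseteq X$, then $g\in B_X$, so \eqref{eq_crit} with $f\in S_X$ is the hypothesis of the same lemma for $X$.
\end{proof}

In Section 3, infinite dimensionality is used only through the following standard fact.

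\begin{lem}\label{lem_fresh}
Let $X$ be infinite-dimensional, let $E\subseteq X$ and $G\subseteq X^*$ be finite, and let $N\in\mathbb N$. There are $e_1,\ldots,e_N\in S_X$ and $k_1,\ldots,k_N\in S_{X^*}$ such that $k_j(e_j)=1$, $k_j(e_l)=0$ for $l\ne j$, every $k_j$ vanishes on $E$, and every $g\in G$ vanishes at all $e_j$.
\end{lem}

\begin{proof}
By induction it suffices to consider $N=1$. The theorem of Krasnosel'skii, Krein, and Milman (see \cite[Lemma~2.c.8]{LT}) says that if $E_1,E_2$ are subspaces of $X$ with $\dim E_1<\dim E_2<\infty$, then some unit vector of $E_2$ is at distance $1$ from $E_1$. Apply it with $E_1=\operatorname{span}E$ and $E_2\subseteq\bigcap_{g\in G}\ker g$ to get $e_1$. The Hahn--Banach theorem gives $k_1$.
\end{proof}

By an \emph{$N$-tree} we mean a copy of the set of finite sequences in $\{1,\ldots,N\}$. The empty sequence is the \emph{root}. The \emph{children} of a node $\sigma$ are $\sigma1,\ldots,\sigma N$, and they are \emph{siblings} of one another. The parent of a non-root node $\tau$ is denoted by $\tau^-$, and $[\tau]$ is the set consisting of $\tau$ and all its descendants.

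\section{Daugavet- and Delta-points in renormings of separable spaces}
Throughout this section, $X$ is a separable infinite-dimensional Banach space and $\varepsilon\in(0,1)$. Put $\delta=\varepsilon/7$ and $\lambda=1-\delta$, and let
\[R=\begin{cases}4/\sqrt\delta,&\text{if $X$ is a Hilbert space},\\ 4/\delta,&\text{otherwise.}\end{cases}\]
We call an element of $X$ or of $X^*$ \emph{small} if its norm is at most $\lambda R$. In particular, unit vectors are small. Let $u$ and $w$ both belong to $X$ or both to $X^*$, with $\|w\|\le2$. In the Hilbert case assume also that they are orthogonal. Then
\begin{equation}\label{eq_room}
\begin{aligned}
\|u\|\le\lambda R&\ \Longrightarrow\ \|u+w\|\le R,\\
\|u\|\le\lambda^2R&\ \Longrightarrow\ \|u+w\|\le\lambda R.
\end{aligned}
\end{equation}
Indeed, $\lambda^2(1-\lambda^2)R^2\ge4$ in the Hilbert case, and $\lambda(1-\lambda)R\ge2$ otherwise. In a Hilbert space, Lemma~\ref{lem_fresh} necessarily gives $k_j=\langle\cdot,e_j\rangle$. Hence $e_j$ is orthogonal to $E$ and $k_j$ is orthogonal to $G$, and the orthogonality assumption will hold each time we use \eqref{eq_room}.

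A pair $(V,F)$ is \emph{admissible} if $V\subseteq RB_X$ and $F\subseteq RB_{X^*}$ are finite symmetric sets containing $0$, and $|f(v)|\le1$ for all $f\in F$ and $v\in V$. An \emph{extension} of $(V,F)$ is an admissible pair $(V',F')$ with $V\subseteq V'$ and $F\subseteq F'$. We need two ways of extending a pair. The first one splits a vector into an average of new vectors.

\begin{lem}\label{lem_split}
Let $(V,F)$ be admissible, let $E\subseteq X$ be finite, and let $u\in X$ be small with $\max_{f\in F}|f(u)|<1$. There are an extension $(V',F')$, vectors $u_1,\ldots,u_N$, and functionals $k_1,\ldots,k_N\in S_{X^*}$ vanishing on $V\cup E$ such that
\begin{enumerate}[label=\textup{(\alph*)}]
\item $V'=V\cup\{\pm u_1,\ldots,\pm u_N\}$ and $u=\frac1N\sum_{j=1}^Nu_j$;
\item if $\|u\|\le\lambda^2R$, then all $u_j$ are small;
\item for every small $h\in F$ and every $j$, the functional
\[h_j:=h+\big(1-h(u)\big)k_j\]
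belongs to $F'$ and satisfies $h_j(u_j)=1$.
\end{enumerate}
In particular, taking $h=0$, we have $k_j\in F'$ and $k_j(u_j)=1$.
\end{lem}

\begin{proof}
Choose $N\ge2$ such that $|f(u)|+2/(N-1)\le1$ for all $f\in F$. Apply Lemma~\ref{lem_fresh} to the sets $V\cup E\cup\{u\}$ and $F$, and put
\begin{equation}\label{eq_aj}
a_j=e_j-\frac1{N-1}\sum_{l\ne j}e_l,\qquad u_j=u+a_j.
\end{equation}
Then $\sum_ja_j=0$ and $\|a_j\|\le2$. Define $V'$ by (a), and let $F'$ consist of $F$ and all the functionals $\pm h_j$ from (c). By \eqref{eq_room}, the new vectors and functionals have norm at most $R$, and (b) holds.

For $f\in F$ we have $f(u_j)=f(u)$, and for $v\in V$ we have $h_j(v)=h(v)$. Finally, $h_j(u_j)=1$, while for $l\ne j$
\[|h_j(u_l)|=\Big|h(u)-\frac{1-h(u)}{N-1}\Big|\le|h(u)|+\frac2{N-1}\le1.\]
Thus $(V',F')$ is admissible.
\end{proof}

The second extension fixes the future norm in a given direction and prepares a $\Delta$-point close to that direction.

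\begin{lem}\label{lem_norm}
Let $(V,F)$ be admissible, let $z\in X\setminus\{0\}$, and put $C=\clconv(V\cup R^{-1}B_X)$. There are an extension $(V',F')$ and a positive multiple $y\in C$ of $z$ such that
\begin{enumerate}[label=\textup{(\alph*)}]
\item all elements of $V'\setminus V$ are small;
\item there is $g\in F'$ with $\lambda g\in F'$ and $g(y)=1$;
\item there are small $e,x\in V'$ and a small $h\in F'$ with $x=\lambda^2y+(1-\lambda^4)e$ and $h(x)=1$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $y$ be the positive multiple of $z$ on the boundary of $C$, and choose $g\in X^*$ with $g(y)=1$ and $|g|\le1$ on $C$. Then $\|y\|\le R$ and $\|g\|\le R$. Lemma~\ref{lem_fresh}, applied to $V\cup\{y\}$ and $F\cup\{g\}$ with $N=1$, gives $e\in S_X$ and $k\in S_{X^*}$. Put
\begin{gather*}
x=\lambda^2y+(1-\lambda^4)e,\qquad h=\lambda^2g+k,\\
V'=V\cup\{\pm e,\pm x\},\qquad F'=F\cup\{\pm g,\pm\lambda g,\pm h\}.
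\end{gather*}
By \eqref{eq_room}, $x$ and $h$ are small. Every element of $F\cup\{g,\lambda g\}$ is bounded by $1$ on $C$ and vanishes at $e$, so it is bounded by $1$ on $V'$. Moreover, $h=\lambda^2g$ on $V$ and $h(e)=h(x)=1$. Hence $(V',F')$ is admissible.
\end{proof}

We can now prove the main result of the section.

\begin{thm}\label{thm_sep}
Let $X$ be a separable infinite-dimensional Banach space and let $\varepsilon\in(0,1)$. There is an equivalent norm $|\cdot|$ on $X$ such that the space $Y=(X,|\cdot|)$ has the following properties:
\begin{enumerate}
\item $|\Id+T|\ge1+(1-\varepsilon)|T|$ for every compact operator $T$ on $Y$;
\item the closed convex hull of the Daugavet-points of $Y$ contains $(1-\varepsilon)B_Y$;
\item every element of $S_Y$ is within distance $\varepsilon$ of a $\Delta$-point of $Y$.
\end{enumerate}
Moreover, $d(X,Y)\le784/\varepsilon^2$, and $d(X,Y)\le112/\varepsilon$ if $X=\ell_2$.
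\end{thm}

\begin{proof}
Let $(z_n)$ be a dense sequence in $X\setminus\{0\}$. We start from the pair $(\{0\},\{0\})$ and extend it in stages. At stage $n$ we first apply Lemma~\ref{lem_norm} to $z_n$, and denote the resulting elements by $y_n$, $g_n$, $e^{(n)}$, $x_n$, and $h^{(n)}$. Let $V_n$ be the set of vectors in the pair at this moment. We then apply Lemma~\ref{lem_split} with $E=\{z_1,\ldots,z_n\}$ once for each entry $u$ of the following finite list, one entry after another:
\begin{enumerate}[label=(\roman*)]
\item $u=\lambda v$, where $v\in V_n$;
\item $u=\lambda^2v$, where $v\in V_n$;
\item $u=\frac n{n+1}v$, where $v\in V_n$ is small;
\item $u=z_i$, where $i\le n$ and $\|z_i\|<1/R$.
\end{enumerate}
Each such $u$ is small. By admissibility, $|f(u)|<1$ for all functionals $f$ that are present when its turn comes, so the lemma applies. We call the set $\{\pm u_1,\ldots,\pm u_N\}$ produced by one application a \emph{block}. Its \emph{type} is (i), (ii), (iii), or (iv), according to the entry that was split.

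Let $V$ and $F$ be the sets of all vectors and all functionals that occur in the pairs, and put $B=\clconv V$. By (iv),
\[R^{-1}B_X\subseteq B\subseteq RB_X.\]
Hence $B$ is the unit ball of an equivalent norm $|\cdot|$. We have $F\subseteq B_{Y^*}$ and $d(X,Y)\le R^2$, which gives the last assertion. Also $y_n\in B$ and $g_n(y_n)=1$, so
\begin{equation}\label{eq_yn}
y_n=z_n/|z_n|\quad\text{and}\quad g_n(z_n)=|z_n|.
\end{equation}

(1) Let $T$ be compact and let $\gamma>0$. Choose $v\in V$ with $|Tv|>|T|-\gamma$, and then $n$ with $|Tv-z_n|<\gamma$. By \eqref{eq_yn}, $g_n(Tv)>|T|-3\gamma$. The functional $h=\lambda g_n$ is small and belongs to $F$.

At every sufficiently late stage $m$, the vector $u=\lambda v$ is split into some $u_1,\ldots,u_N$. Since $u$ is their average, there is $j$ with $h(Tu_j)\ge h(Tu)=\lambda^2g_n(Tv)$. By Lemma~\ref{lem_split}(c),
\[|\Id+T|\ge h_j(u_j+Tu_j)\ge1+\lambda^2(|T|-3\gamma)-2|k_j(Tu_j)|.\]
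The functional $k_j\in S_{X^*}$ vanishes at $z_1,\ldots,z_m$. Thus
\[|k_j(Tu_j)|\le\sup_{w\in T(B)}\ \min_{i\le m}\|w-z_i\|,\]
and the right-hand side tends to $0$ as $m\to\infty$, because $T(B)$ is relatively compact. Letting $m\to\infty$ and then $\gamma\to0$, we get $|\Id+T|\ge1+\lambda^2|T|\ge1+(1-\varepsilon)|T|$.

(2) We first claim that
\begin{equation}\label{eq_two}
|v-w|=2\quad\text{whenever $v$ and $w$ belong to different blocks.}
\end{equation}
Blocks are symmetric, so we may assume that $w=u_j$ and that its block is the later one. By the last statement of Lemma~\ref{lem_split}, a small functional $h$ with $h(v)=-1$ was added together with $v$. When the later block is created, we get $h_j\in F$ with $h_j(u_j)=1$ and $h_j(v)=h(v)=-1$. This proves \eqref{eq_two}.

Let $A$ be the union of all blocks that are not of type (ii). By Lemmas \ref{lem_split}(b) and \ref{lem_norm}(a), every $v\in V\setminus A$ is small. For such $v$ and all large $n$, the vector $\frac n{n+1}v$ is an average of elements of a block of type (iii). Hence $B=\clconv A$. By \eqref{eq_two}, every element of a block of type (ii) is at distance $2$ from all of $A$, and so it is a Daugavet-point. For every $v\in V$, the vector $\lambda^2v$ is an average of such elements. The closed convex hull of the Daugavet-points therefore contains $\lambda^2B\supseteq(1-\varepsilon)B$.

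(3) By \eqref{eq_yn}, the sequence $(y_n)$ is dense in $S_Y$. Since $e^{(n)}\in B$,
\[|x_n-y_n|\le(1-\lambda^2)+(1-\lambda^4)\le6\delta<\varepsilon.\]
It remains to show that $x_n$ is a $\Delta$-point. The small functional $h=-h^{(n)}\in F$ satisfies $h(x_n)=-1$, so $x_n\in S_Y$. At every stage $m\ge n$, the vector $\frac m{m+1}x_n$ is split into some $u_1,\ldots,u_N$. For each $j$ we have $h_j(u_j)=1$ and $h_j(x_n)=-1$, whence $|x_n-u_j|=2$. Thus $x_n$ lies in the closed convex hull of $\{y\in B\colon|x_n-y|=2\}$.
\end{proof}

\begin{rem}
If $X$ has the Radon--Nikod\'ym property, then none of (1)--(3) can hold with $\varepsilon=0$. Indeed, the unit ball of any equivalent norm then has a slice of diameter less than $2$, and such a slice contains no $\Delta$-points.
\end{rem}

Statement (2) can be lifted through quotient maps.

\begin{cor}\label{cor_quot}
Let $Z$ be a Banach space with an infinite-dimensional separable quotient, and let $\varepsilon\in(0,1)$. Then $Z$ has an equivalent norm in which the closed convex hull of the Daugavet-points contains the ball of radius $1-\varepsilon$.
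\end{cor}

\begin{proof}
Let $q\colon Z\to X$ be a quotient map onto a separable infinite-dimensional space, and carry out the above construction in $X$. In each application of Lemma~\ref{lem_split}, lift the vectors $e_j$ to vectors of norm at most $2$. Formula \eqref{eq_aj} then gives $\tilde a_j\in Z$ with $q\tilde a_j=a_j$, $\|\tilde a_j\|\le4$, and $\sum_j\tilde a_j=0$. Consequently, if $qz$ is split, then $z$ is the average of the vectors $z+\tilde a_j$. These have norm at most $\|z\|+4$ and are mapped by $q$ into the resulting block. Put $L=8/\delta$ and
\begin{align*}
A_1&=\{z\in Z\colon\|z\|\le L,\ qz\text{ is in a block that is not of type (ii)}\},\\
A_2&=\{z\in Z\colon\|z\|\le L-4,\ qz\text{ is in a block of type (ii)}\}.
\end{align*}

Let $\tilde B=\clconv A_1$. By (iv), $\tilde B$ contains every $z$ with $\|z\|<1/R$ and $qz\in\{z_i\colon i\in\mathbb N\}$. Such vectors are dense in $R^{-1}B_Z$, since $q$ is open. Hence $\tilde B$ is the unit ball of an equivalent norm. By (iii), $A_2\subseteq\tilde B$. As $q(\tilde B)\subseteq B$, it follows from \eqref{eq_two} that in the new norm each element of $A_2$ is at distance $2$ from all of $A_1$. So $A_2$ consists of Daugavet-points. Finally, $\lambda^2L+4\le L-4$, so (ii) shows that $\lambda^2A_1$ is contained in the convex hull of $A_2$.
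\end{proof}

Corollary~\ref{cor_quot} applies to $\mathcal F(M)$ and $\Lip_0(M)$ for every infinite metric space $M$. Indeed, $\mathcal F(M)$ contains a complemented copy of $\ell_1$ (see \cite{HN}). Hence $\Lip_0(M)$ contains a complemented copy of $\ell_\infty$, which has $\ell_2$ as a quotient.

\section{The Daugavet equation in renormings of arbitrary spaces}
The construction of Section 3 uses new biorthogonal directions for every element of a dense set. A non-separable space need not have that many. We therefore define the norm by an explicit family of functionals, and use only as many directions as there are elements in a norming set. Here a set $G\subseteq B_{X^*}$ is \emph{norming} if $x\mapsto\sup_{g\in G}|g(x)|$ is an equivalent norm on $X$.

\begin{lem}\label{lem_system}
Let $X$ be infinite-dimensional, let $\kappa$ be the least cardinality of a norming set, and let $\beta\in(0,1/2]$. There are $a_i\in S_X$ and $k_i\in3B_{X^*}$, $i<\kappa$, such that $k_i(a_i)=1$ and $|k_i(a_j)|\le\beta$ for $i\ne j$.
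\end{lem}

\begin{proof}
Note that $\kappa$ is infinite. Let $i<\kappa$, assume that $a_j$ and $k_j$ have been chosen for $j<i$, and let $E$ be the closed linear span of these $a_j$. There is a set $G\subseteq B_{X^*}$ with $|G|<\kappa$ that contains $k_j/3$ for all $j<i$ and satisfies
\[\sup_{g\in G}|g(x)|\ge\tfrac34\|x\|\quad\text{for all }x\in E.\]
Indeed, $G$ can be taken finite if $i$ is finite, and of cardinality at most $|i|$ otherwise. Since $G$ is not norming, there is $a_i\in S_X$ with $|g(a_i)|\le\beta/3$ for all $g\in G$. In particular, $|k_j(a_i)|\le\beta$ for $j<i$.

Let $x\in E$. If $\|x\|\le2/3$, then $\|a_i-x\|\ge1/3$. Otherwise, $\|a_i-x\|\ge\frac34\|x\|-\beta/3\ge1/3$. Hence there is $k_i\in3B_{X^*}$ that vanishes on $E$ and satisfies $k_i(a_i)=1$.
\end{proof}

Fix $\delta\in(0,1/2)$, put $\lambda=1-\delta$, and fix integers $N\ge1+2/\delta$ and $m\ge1/\delta^2$. Let $\mathcal T$ be a disjoint union of $N$-trees, and let $I$ be the set of its non-root nodes. For $\varphi\colon\mathcal T\to\mathbb R$ and $\tau\in I$ put
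\[\partial\varphi(\tau)=\varphi(\tau)-\lambda\varphi(\tau^-).\]
The values of $\varphi$ at the roots and the function $\partial\varphi$ can be prescribed arbitrarily. They determine $\varphi$, and summing a geometric series gives
\begin{equation}\label{eq_sup}
\|\varphi\|_\infty\le\sup_{\sigma\text{ root}}|\varphi(\sigma)|+\frac1\delta\|\partial\varphi\|_\infty.
\end{equation}
Let $\mathcal H$ be the space of all bounded $\varphi$ such that
\[\frac1N\sum_{j=1}^N\varphi(\sigma j)=\lambda\varphi(\sigma)\quad\text{for all }\sigma\in\mathcal T.\]
This condition means that $\partial\varphi$ has sum zero over the children of each node. The next lemma raises the value of a function at one node while changing only finitely many increments.

\begin{lem}\label{lem_tree}
There is $K\ge1$, depending only on $N$ and $m$, with the following property. For every $\varphi\in\mathcal H$ with $\|\varphi\|_\infty\le1$ and every $\tau\in I$, there is $\psi\in\mathcal H$ vanishing at the roots such that
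\begin{enumerate}[label=\textup{(\alph*)}]
\item $\partial\psi$ is finitely supported and $\sum_{i\in I}|\partial\psi(i)|\le K$;
\item $|\psi|\le\delta$ outside $[\tau]$;
\item $(\varphi+\psi)(\tau)=1$ and $\|\varphi+\psi\|_\infty\le1+2\delta$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $t=1-\varphi(\tau)\in[0,2]$ and $p_n=\min\{1,n/m\}$ for $n\ge0$. Let $\psi$ vanish at the roots and satisfy
\[\partial\psi(\sigma)=\begin{cases}
t,&\sigma=\tau,\\
-t/(N-1),&\sigma\ne\tau\text{ is a sibling of }\tau,\\
(p_n-1)\partial\varphi(\sigma),&\sigma\text{ is $n\ge1$ generations below }\tau,\\
0,&\text{otherwise.}
\end{cases}\]
These increments have sum zero over the children of each node, so $\psi\in\mathcal H$. They are bounded by $2$, and the size of their support is bounded in terms of $N$ and $m$. This gives (a). Outside $[\tau]$, each value of $\psi$ is either $0$ or of the form $-\lambda^nt/(N-1)$. This gives (b), and also $|\varphi+\psi|\le1+\delta$ outside $[\tau]$.

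Since $\psi(\tau^-)=0$, we have $(\varphi+\psi)(\tau)=1$. Let $\tau=\tau_0,\tau_1,\ldots,\tau_n$ be a path in which each node is a child of the previous one. Then $\partial(\varphi+\psi)(\tau_i)=p_i\partial\varphi(\tau_i)$ for $i\ge1$, and summation by parts gives
\begin{align*}
(\varphi+\psi)(\tau_n)&=\lambda^n+\sum_{i=1}^n\lambda^{n-i}p_i\big(\varphi(\tau_i)-\lambda\varphi(\tau_{i-1})\big)\\
&=\lambda^n+p_n\varphi(\tau_n)-\sum_{i=0}^{n-1}(p_{i+1}-p_i)\lambda^{n-i}\varphi(\tau_i).
\end{align*}
The last sum has absolute value at most $1/(m\delta)\le\delta$. Furthermore, $\lambda^n+p_n\le1+\lambda^m$. This is clear for $n\ge m$, and for $n\le m$ it follows from the convexity of $s\mapsto\lambda^s+s/m$ on $[0,m]$. As $\lambda^m\le1/(m\delta)\le\delta$, we obtain (c).
\end{proof}

\begin{thm}\label{thm_all}
Let $X$ be an infinite-dimensional Banach space and let $\varepsilon\in(0,1)$. Then $X$ has an equivalent norm $|\cdot|$ such that
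\[|\Id+T|\ge1+(1-\varepsilon)|T|\]
for every rank-one operator $T$ on $X$.
\end{thm}

\begin{proof}
Take $\eta$ from Proposition~\ref{prop_crit}, put $\delta=\eta/3$, and let $N$, $m$, and $K$ be as above. Let $G$ be a norming set of the least cardinality $\kappa$, and let $\mathcal T$ consist of one $N$-tree for each $g\in G$. Then $|I|=\kappa$. Put
\[r=\frac\delta{2K},\qquad\beta=\frac{\delta^2}{4K},\]
and let $(a_i,k_i)_{i\in I}$ be given by Lemma~\ref{lem_system}.

For $x\in X$ define $Jx\in\mathcal H$ as follows. Its value at the root of the tree of $g\in G$ is $rg(x)$, and
\[\partial(Jx)(\sigma j)=k_{\sigma j}(x)-\frac1N\sum_{l=1}^Nk_{\sigma l}(x).\]
Put $|x|=\|Jx\|_\infty$. By \eqref{eq_sup},
\[r\sup_{g\in G}|g(x)|\le|x|\le(r+6/\delta)\|x\|,\]
so $|\cdot|$ is an equivalent norm. We apply Proposition~\ref{prop_crit} to the set of functionals $v_\sigma(x)=(Jx)(\sigma)$, $\sigma\in\mathcal T$. To $v_\sigma$ we assign $v_{\sigma1},\ldots,v_{\sigma N}$. Their average is $\lambda v_\sigma$, so condition (1) holds.

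To check condition (2), let $|y|\le1$. For each $j$, let $\psi_j$ be given by Lemma~\ref{lem_tree} for $\varphi=Jy$ and $\tau=\sigma j$, and put
\[d_j=\sum_{i\in I}\partial\psi_j(i)\,a_i,\qquad y_j=y+d_j.\]
Then $\|d_j\|\le K$ and $|k_i(d_j)-\partial\psi_j(i)|\le\beta K$ for all $i\in I$. Since $\partial\psi_j$ has sum zero over the children of each node, it follows that $\|\partial(Jd_j)-\partial\psi_j\|_\infty\le2\beta K$. By \eqref{eq_sup},
\[\|Jd_j-\psi_j\|_\infty\le rK+\frac{2\beta K}\delta=\delta.\]
Hence $|y_j|\le1+3\delta$, $v_{\sigma j}(y_j)\ge1-\delta$, and $|v_\nu(y_j-y)|\le2\delta$ for every $\nu\notin[\sigma j]$. The sets $[\sigma1],\ldots,[\sigma N]$ are pairwise disjoint, so condition (2) holds as well.
\end{proof}

Every closed hyperplane of a Banach space is the range of projections of norm at most $2+\gamma$, for any $\gamma>0$. In spaces with the Daugavet property the number $2$ cannot be lowered for any hyperplane (see, e.g., \cite{KL}), and Kobos \cite{Kob} constructed spaces of each finite dimension $n\ge3$ in which all projections onto hyperplanes have norm at least an absolute constant $c>1$. A projection onto a hyperplane has the form $\Id-Q$, where $Q$ has rank one and norm at least $1$. Thus Theorem~\ref{thm_all} gives the following.

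\begin{cor}
For every $\varepsilon>0$, every infinite-dimensional Banach space has an equivalent norm in which all projections onto hyperplanes have norm at least $2-\varepsilon$.
\end{cor}

\section{Distortion of the renormings}
For an infinite-dimensional Banach space $X$ and $\varepsilon\in(0,1)$ let
\[D_X(\varepsilon)=\inf\big\{d(X,Y)\colon Y\text{ has the $(1-\varepsilon)$-Daugavet property}\big\}.\]
This number is finite by Theorem~\ref{thm_all}. Equivalently, it is the infimum of $R_1R_2$ over all equivalent renormings $Y=(X,|\cdot|)$ with the $(1-\varepsilon)$-Daugavet property, where
\begin{equation}\label{eq_radii}
R_1=\sup_{y\in B_Y}\|y\|,\qquad R_2=\sup_{g\in B_{Y^*}}\|g\|.
\end{equation}
We begin by showing that the estimate for $\ell_2$ in Theorem~\ref{thm_sep} has the right order.

\begin{prop}\label{prop_hilbert}
For every $\varepsilon\in(0,1)$ we have $1/(8\varepsilon)\le D_{\ell_2}(\varepsilon)\le112/\varepsilon$.
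\end{prop}

\begin{proof}
Only the lower bound needs proof, and we may assume that $\varepsilon\le1/4$. Let $Y$ be a renorming of $\ell_2$ with the $(1-\varepsilon)$-Daugavet property, and identify $\ell_2^*$ with $\ell_2$. Put $\theta=1-2\varepsilon$ and
\[P=\{(y,g)\in B_Y\times B_{Y^*}\colon\langle g,y\rangle\ge\theta\}.\]
Lemma~\ref{lem_geom}(b) and the separation theorem give $\theta(B_Y\times B_{Y^*})\subseteq\clconv P$.

Let $(y,g)=\sum_it_i(y_i,g_i)$ be a convex combination of elements of $P$. Then $\sum_it_i\|y_i-y\|^2\le R_1^2-\|y\|^2$, and similarly for $g$. By the Cauchy--Schwarz inequality,
\[\theta-\langle g,y\rangle\le\sum_it_i\langle g_i-g,y_i-y\rangle\le\big(R_1^2-\|y\|^2\big)^{1/2}\big(R_2^2-\|g\|^2\big)^{1/2}.\]
The inequality between the outer terms extends to $\clconv P$. Apply it to $\theta(y_0,g_0)$, where $y_0\in B_Y$ and $g_0\in B_{Y^*}$ have Euclidean norms arbitrarily close to $R_1$ and $R_2$, and the sign of $g_0$ is such that $\langle g_0,y_0\rangle\le0$. We obtain
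\[\tfrac12\le\theta\le(1-\theta^2)R_1R_2\le4\varepsilon R_1R_2.\qedhere\]
\end{proof}

For $n=2^k$, let $(w_{ij})_{i,j\le n}$ be the Walsh matrix, that is, the character table of the group $\{-1,1\}^k$. Bourgain's Hausdorff--Young inequality \cite{Bou} implies that if $X$ has non-trivial Rademacher type, then there are $p>1$ and $C>0$, independent of $n$, such that
\begin{equation}\label{eq_bourgain}
\frac1n\sum_{i=1}^n\Big\|\sum_{j=1}^nw_{ij}y_j\Big\|\le C\Big(\sum_{j=1}^n\|y_j\|^p\Big)^{1/p}\quad\text{for all }y_1,\ldots,y_n\in X.
\end{equation}

\begin{prop}\label{prop_type}
If $X$ is infinite-dimensional and has non-trivial type, then there are $c,\alpha>0$ such that $D_X(\varepsilon)\ge c\,\varepsilon^{-\alpha}$ for all $\varepsilon\in(0,1)$.
\end{prop}

\begin{proof}
We may assume that $\varepsilon\le1/8$. Let $n$ be the power of $2$ with $1/(16\varepsilon)<n\le1/(8\varepsilon)$, and let $Y$ be a renorming of $X$ with the $(1-\varepsilon)$-Daugavet property. For an $n\times n$ matrix $b$ put
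\[\Phi(b)=\sup\Big\{\sum_{i,j}b_{ij}g_i(y_j)\colon y_1,\ldots,y_n\in B_Y,\ g_1,\ldots,g_n\in B_{Y^*}\Big\}.\]
Assume that $b$ has entries in $\{-1,0,1\}$ and that $b'$ is obtained from $b$ by replacing one zero entry, in position $(i,j)$, by $s\in\{-1,1\}$. We claim that $\Phi(b')\ge\Phi(b)+1/2$.

Given $y_1,\ldots,y_n$ and $g_1,\ldots,g_n$, put $f=\sum_{l\ne i}b_{lj}g_l$ and $x=\sum_{l\ne j}b_{il}y_l$. The terms of the sum for $b$ that involve $y_j$ or $g_i$ add up to $f(y_j)+g_i(x)\le|f|+|x|$. Replace $y_j$ and $g_i$ by the pair that Lemma~\ref{lem_geom}(b) provides for $x$, $f$, and $s$. The corresponding terms of the sum for $b'$ then add up to at least $(1-2\varepsilon)(|f|+|x|+1)$, and the other terms do not change. Since $|f|+|x|+1\le2n$, the sum increases by at least $1-4\varepsilon n\ge1/2$. This proves the claim.

Filling in the Walsh matrix one entry at a time and then using \eqref{eq_radii} and \eqref{eq_bourgain}, we get
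\[\frac{n^2}2\le\Phi\big((w_{ij})\big)\le Cn^{1+1/p}R_1R_2.\]
The statement follows with $\alpha=1-1/p$.
\end{proof}

The spaces $c_0$ and $\ell_1$ have unconditional bases, so they have no equivalent norm with the Daugavet property. Nevertheless, for them the error can be made arbitrarily small at no extra cost in distortion.

\begin{thm}\label{thm_bounded}
Let $\Gamma$ be an infinite set and let $W$ be a Banach space with $\dens W\le|\Gamma|$. Let $X$ be one of the spaces
\[W\oplus_1\ell_1(\Gamma),\qquad W^*\oplus_\infty\ell_\infty(\Gamma),\qquad W\oplus_\infty c_0(\Gamma).\]
Then $D_X(\varepsilon)\le9$ for every $\varepsilon\in(0,1)$.
\end{thm}

\begin{proof}
Take $\eta$ from Proposition~\ref{prop_crit}. Put $\delta=\eta/6$ and $\lambda=1-\delta$, and choose integers $N\ge4/\delta$ and $m$ with $\lambda^m\le\delta$.

We first build a family of disjoint $N$-trees in countably many rounds. In the first round we take $|\Gamma|$ trees, called \emph{initial}. For each tree $\alpha$ created in some round, the next round creates one new tree \emph{attached} to each node of $\alpha$, and one more tree attached to $\alpha$ as a whole. We call $\alpha$ the \emph{predecessor} of all these trees. The set $I$ of all nodes of all trees has cardinality $|\Gamma|$, so we may replace $\Gamma$ by $I$.

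We treat two dual pairs at the same time:
\begin{align*}
U&=W\oplus_1\ell_1(I),& Z&=U^*=W^*\oplus_\infty\ell_\infty(I);\\
Z&=W\oplus_\infty c_0(I),& U&=Z^*=W^*\oplus_1\ell_1(I).
\end{align*}
Let $(e_\sigma)_{\sigma\in I}$ be the unit vector basis of $\ell_1(I)$. For a node $\sigma$ put
\[\rho_\sigma=\delta\sum_{n\ge0}\Big(\frac\lambda N\Big)^n\sum_{\substack{\nu\text{ is $n$ generations}\\ \text{below }\sigma}}e_\nu.\]
This is a probability vector supported on $[\sigma]$, and
\begin{equation}\label{eq_rho}
\rho_\sigma=\delta e_\sigma+\frac\lambda N\sum_{j=1}^N\rho_{\sigma j}.
\end{equation}
If $\sigma\notin[\tau]$, then $\rho_\sigma$ gives mass at most $1/N$ to $[\tau]$. For a tree $\alpha$, we write $\rho_\alpha$ for the vector $\rho_\sigma$ of its root.

To each tree $\beta$ we assign a vector $b_\beta\in B_U$. For the initial trees we choose these vectors in the first summand of $U$, in such a way that they form a $1$-norming set for the first summand of $Z$. This is possible because $\dens W\le|\Gamma|$. For the other trees we put
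\[b_\beta=\begin{cases}\frac12(e_\sigma-\rho_\alpha),&\beta\text{ is attached to the node $\sigma$ of }\alpha,\\ \rho_\alpha,&\beta\text{ is attached to $\alpha$ as a whole.}\end{cases}\]
For a node $\sigma$ of a tree $\alpha$, and for $z\in Z$, let
\[v_\sigma=b_\alpha+\rho_\sigma-\rho_\alpha,\qquad|z|=\sup_{\sigma\in I}|\langle v_\sigma,z\rangle|.\]
We have $\|v_\sigma\|\le3$. Each $b_\beta$ is among the vectors $v_\sigma$, and each $e_\sigma$ has the form $2b_\beta+b_{\beta'}$. Therefore
\[\tfrac13\|z\|\le|z|\le3\|z\|.\]
For the first dual pair, $|\cdot|$ is dual to the norm on $U$ with unit ball $\clconv\{\pm v_\sigma\colon\sigma\in I\}$. So in both cases it suffices to check the hypotheses of Proposition~\ref{prop_crit} for $(Z,|\cdot|)$ and $V=\{v_\sigma\colon\sigma\in I\}$. To each $v_\sigma$ we assign $v_{\sigma1},\ldots,v_{\sigma N}$. By \eqref{eq_rho},
\[v_\sigma-\frac1N\sum_{j=1}^Nv_{\sigma j}=\delta\Big(e_\sigma-\frac1N\sum_{j=1}^N\rho_{\sigma j}\Big).\]
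This functional has norm at most $6\delta=\eta$ on $(Z,|\cdot|)$, which is condition (1).

For condition (2), fix $y\in Z$ with $|y|\le1$ and a non-root node $\tau$ of a tree $\alpha$. Let $S\subseteq[\tau]$ be the finite set of nodes that are fewer than $m$ generations below $\tau$. Let $\Lambda_\tau$ be the smallest family of trees that contains all trees attached to nodes of $S$, and contains every tree whose predecessor is in $\Lambda_\tau$. Put
\[c=1-\langle b_\alpha,y\rangle+\langle\rho_\alpha,y\rangle.\]
Let $y^\tau\in Z$ be obtained from $y$ by setting the coordinates in $S$ equal to $c$, and the coordinates in the trees of $\Lambda_\tau$ equal to $0$.

We have $|c-\langle\rho_\alpha,y\rangle|\le2$, and $|\langle e_\sigma-\rho_\alpha,y\rangle|\le2$ for every node $\sigma$ of $\alpha$. So each coordinate in $S$ changes by at most $4$, and hence
\begin{equation}\label{eq_change}
|\langle\rho_\sigma,y^\tau-y\rangle|\le\frac4N\le\delta\quad\text{for every node $\sigma$ of $\alpha$ outside }[\tau].
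\end{equation}
In particular, $\xi:=\langle\rho_\alpha,y^\tau-y\rangle$ satisfies $|\xi|\le\delta$. Note also that $\langle b_\alpha,y^\tau\rangle=\langle b_\alpha,y\rangle$. Now let $\sigma$ be a node of a tree $\beta$. We consider four cases.

\textbf{Case 1.} Assume $\beta\in\Lambda_\tau$. Then $\langle v_\sigma,y^\tau\rangle=\langle b_\beta,y^\tau\rangle$. This number equals $\frac12(1-\langle b_\alpha,y\rangle-\xi)$ if $\beta$ is attached to a node of $S$, and $0$ otherwise. Thus $|\langle v_\sigma,y^\tau\rangle|\le1+\delta$.

\textbf{Case 2.} Assume $\beta\notin\Lambda_\tau$ and $\beta\ne\alpha$. Then $\langle v_\sigma,y^\tau-y\rangle=\langle b_\beta,y^\tau-y\rangle$. This number equals $\xi$ or $-\xi/2$ if the predecessor of $\beta$ is $\alpha$, and $0$ otherwise. Thus $|\langle v_\sigma,y^\tau-y\rangle|\le\delta$.

\textbf{Case 3.} Assume $\beta=\alpha$ and $\sigma\notin[\tau]$. Then $|\langle v_\sigma,y^\tau-y\rangle|\le2\delta$ by \eqref{eq_change}.

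\textbf{Case 4.} Assume $\sigma\in[\tau]$. Let $t$ be the mass that $\rho_\sigma$ gives to $S$. By iterating \eqref{eq_rho}, the part of $\rho_\sigma$ outside $S$ can be written as a finite sum $\sum_\nu t_\nu\rho_\nu$ with $\nu\in[\tau]\setminus S$, $t_\nu\ge0$, and $\sum_\nu t_\nu=1-t$. Since $y^\tau$ and $y$ agree on each $[\nu]$,
\begin{align*}
\langle v_\sigma,y^\tau\rangle&=\langle b_\alpha-\rho_\alpha,y\rangle-\xi+tc+\sum_\nu t_\nu\langle\rho_\nu,y\rangle\\
&=t+\sum_\nu t_\nu\langle v_\nu,y\rangle-\xi.
\end{align*}
Thus $|\langle v_\sigma,y^\tau\rangle|\le1+\delta$. For $\sigma=\tau$ we have $t=1-\lambda^m\ge1-\delta$, and so $\langle v_\tau,y^\tau\rangle\ge1-3\delta$.

Altogether, $|y^\tau|\le1+2\delta$. Moreover, $|\langle v_\sigma,y^\tau-y\rangle|\le2\delta$ unless $\sigma$ belongs to $[\tau]$ or to a tree of $\Lambda_\tau$. As $\tau$ runs through the children of a fixed node, these exceptional sets are pairwise disjoint. The vectors $y^\tau$ therefore satisfy condition (2) of Proposition~\ref{prop_crit}.
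\end{proof}

\begin{cor}
We have $\sup_{0<\varepsilon<1}D_X(\varepsilon)<\infty$ in each of the following cases:
\begin{enumerate}
\item $X$ is separable and contains a copy of $c_0$ or a complemented copy of $\ell_1$;
\item $X=\mathcal F(M)$ or $X=\Lip_0(M)$, where $M$ is an infinite metric space.
\end{enumerate}
\end{cor}

\begin{proof}
By Sobczyk's theorem, a copy of $c_0$ in a separable space is complemented. By a theorem of H\'ajek and Novotn\'y \cite{HN}, $\mathcal F(M)$ contains a complemented copy of $\ell_1(\Gamma)$ with $|\Gamma|=\dens M=\dens\mathcal F(M)$. So in every case $X$ is isomorphic to one of the spaces in Theorem~\ref{thm_bounded}.
\end{proof}

\begin{rem}
Theorem~\ref{thm_bounded} does not extend to operators of arbitrary finite rank. This is seen by the argument that Kadets \cite{Kad} used for the Daugavet property. Assume that $Y$ has an unconditional basis and that \eqref{eq_c} holds on $Y$ with $c=1-\varepsilon$ for all finite-rank operators. Let $L$ be the supremum of the norms of the finite-rank coordinate projections $P$. Since $\|\Id-P\|\le L$ for each of them, we get $L\ge1+(1-\varepsilon)L$, that is, $L\ge1/\varepsilon$. Hence $Y$ is at distance at least $1/\varepsilon$ from $c_0$ and from every $\ell_p$.
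\end{rem}

Two questions remain open. We do not know whether Theorem~\ref{thm_all} holds for compact operators on every non-separable space. We also have no characterization of the spaces for which $D_X(\varepsilon)$ is bounded; by Proposition~\ref{prop_type}, trivial type is necessary.

\end{document}
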